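\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{hyp}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\A{\mathbb A}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\Qbar{\overline{\Q}}
\def\p{\mathfrak p}\def\k{\mathfrak k}\def\fu{\mathfrak u}\def\m{\mathfrak m}
\def\cS{\mathcal S}\def\cZ{\mathcal Z}\def\cA{\mathcal A}\def\cP{\mathcal P}
\def\GL{{\rm GL}}\def\Sp{{\rm Sp}}\def\Ad{{\rm Ad}}\def\Hom{{\rm Hom}}\def\tr{{\rm tr}}
\def\<{\langle}\def\>{\rangle}

\begin{document}

\title[Factorization of periods on Siegel modular varieties]{Fourier--Jacobi coefficients of coherent cohomology classes and factorization of periods on Siegel modular varieties}
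\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cuspidal representation of $\Sp_{2n}$ of general type has $2^n$ periods, the Petersson norms of its algebraic classes in coherent cohomology. The Tate conjecture predicts that they are monomials in $n$ quantities, with exponents given by the weights of the spin representation. Assuming Xue's refined Gan--Gross--Prasad conjecture for Fourier--Jacobi periods, we prove this in every genus, for sufficiently regular weights and up to constants depending only on the weight. We identify the $n$ quantities as ratios of critical $L$-values. Two ingredients are unconditional: a rationality and non-vanishing theorem for Fourier--Jacobi coefficients in higher coherent cohomology, and a factorization of certain central Rankin--Selberg values.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

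Let $\pi$ be a cuspidal automorphic representation of $\Sp_{2n}(\A)$ whose archimedean component is in the discrete series. Its Harish-Chandra parameter has the form $(\varepsilon_1a_1,\dots,\varepsilon_na_n)$, with integers $a_1>\dots>a_n>0$ and signs $\varepsilon_i$. We call $(a,\varepsilon)$ the \emph{weight} of $\pi$. The representation contributes to the coherent cohomology of the Siegel modular varieties of genus $n$, and we let $Q(\pi)$ be the Petersson norm of a class in $\pi$ that is defined over $\Qbar$.

Suppose that the transfer $\Pi$ of $\pi$ to $\GL_{2n+1}$ is cuspidal. Then each of the $2^n$ choices of $\varepsilon$ gives a cuspidal representation $\pi_\varepsilon$ with the same finite part. These account for the Hodge components of a motive of rank $2^n$, and the $Q(\pi_\varepsilon)$ are the matrix entries of complex conjugation in a de Rham basis. The Tate conjecture would place the motivic Galois group inside ${\rm GSpin}_{2n+1}$. One therefore expects numbers $x_1,\dots,x_n$ such that $Q(\pi_\varepsilon)^2$ equals $\prod_i x_i^{\varepsilon_i}$ up to elementary factors. For $n\le2$ this follows from Serre duality. For $n\geq 3$ it amounts to $2^{n-1}-n$ further relations.

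Write $x\approx y$ if $x\in\kappa\,\Qbar^\times y$ for a constant $\kappa\in\C^\times$ that depends only on the weight. Put $a_0=\infty$ and $a_{n+1}=0$. For $0\le i\le n$ fix an elliptic newform $f_b$ of even weight $2b+1$, with $b$ well inside the interval $(a_{i+1},a_i)$, and set
$$u_i(\Pi)=L(\tfrac52,\Pi\times f_b).$$
This is a critical value in the region of absolute convergence.

\begin{thm}\label{main}
Assume Hypothesis \ref{xue}, the refined Gan--Gross--Prasad conjecture of Xue, for groups of rank at most $n$. There is a constant $C(n)$ such that, for every cuspidal $\pi$ of weight $(a,\varepsilon)$ with $a_i-a_{i+1}\ge C(n)$ for $1\le i\le n$,
$$Q(\pi)^2\approx\prod_{i=1}^n\Big(\frac{u_i(\Pi)}{u_{i-1}(\Pi)}\Big)^{\varepsilon_i},\qquad
L(1,\pi,\Ad)^2\approx\prod_{i=1}^nu_{i-1}(\Pi)u_i(\Pi),\qquad u_0(\Pi)\approx1 .$$
\end{thm}

There is no condition on the level, and $\Pi$ need not be cuspidal.

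\begin{cor}\label{maincor}
Under the same assumptions, if $\Pi$ is cuspidal and $\varepsilon+\varepsilon'=\eta+\eta'$ in $\Z^n$, then
$$Q(\pi_\varepsilon)Q(\pi_{\varepsilon'})\approx Q(\pi_\eta)Q(\pi_{\eta'}).$$
\end{cor}

The first case not explained by duality is $Q(\pi_{+++})Q(\pi_{+--})\approx Q(\pi_{++-})Q(\pi_{+-+})$.

These statements fall short of the full prediction in three ways. Hypothesis \ref{xue} is not proved here, the weight has to be far from the walls, and the constants $\kappa$ are not computed. We refer to \cite{Xue,Haan,MW26} for progress on the hypothesis and on its orthogonal counterpart. The next result does not depend on it. It is stated precisely in Propositions \ref{mult}, \ref{FJ} and \ref{central}.

\begin{thm}\label{uncond}
Let $\pi$ be a cuspidal representation of a symplectic or metaplectic group, of sufficiently regular weight $(a,\varepsilon)$.
\begin{enumerate}
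\item Multiplication by theta series is a non-zero $\Qbar$-rational map on the coherent cohomology classes of $\pi$.
\item If $\varepsilon_1=+$, the same holds, up to a constant, for the Fourier--Jacobi coefficient of some positive index.
\item If $\sigma$ occurs in the image of one of these maps, the central Rankin--Selberg value of $\pi$ and $\sigma$ is, up to a constant depending on the weight, an algebraic multiple of an explicit product of non-central critical values attached to $\pi$ and $\sigma$ separately.
\end{enumerate}
\end{thm}

For Hilbert modular forms, relations of this kind were conjectured by Shimura and studied by Harris \cite{H93} and Yoshida \cite{Y95}. For unitary groups they were conjectured in \cite{H97}. The closest earlier work is that of Grobner, Harris and Lin \cite{GHL}, who factor the periods of holomorphic forms on unitary groups up to an archimedean constant; see \cite{Jan} for that constant. For holomorphic Siegel modular forms, the Petersson norm governs the critical values of the standard $L$-function \cite{Sh00}, and Yoshida \cite{Y01} proposed its motivic interpretation. We know of no published result on the relations of Corollary \ref{maincor} for $n\ge3$.

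\subsection*{About the proofs}
We use the inductive technique of \cite{GHL}. An auxiliary representation is chosen by the method of Burger and Sarnak \cite{BS}, as in Harris--Li \cite{HL}, so that a Gan--Gross--Prasad period is both non-zero and cohomological. The refined formula then expresses one Petersson norm through another.

The symplectic case raises three difficulties. First, a Fourier--Jacobi period is not an integral over a Shimura subvariety. We recover it from the restriction to a product of Siegel varieties. Second, the adjoint $L$-values are not known in advance. We make them cancel by alternating the two maps of Theorem \ref{uncond} with complex conjugation. Third, our Rankin--Selberg $L$-functions have a single critical point, and their weights do not interlace in general. Neither Raghuram's theorem \cite{Rag} nor Chen's cross-ratio theorem \cite{Chen} applies to them. We treat them by pairing two Eisenstein classes, after a Hecke operator has removed the obstruction at the boundary.

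\numberwithin{equation}{section}

\section{Preliminaries}

\subsection{Groups and discrete series}\label{groups}
Let $G_n(\A)$ be the metaplectic double cover of $\Sp_{2n}(\A)$, and write $[G_n]=\Sp_{2n}(\Q)\backslash G_n(\A)$. Representations of $\Sp_{2n}(\A)$ are the non-genuine representations of $G_n(\A)$. We allow $n=0$. Let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty(x)=e^{2\pi ix}$, and let $\chi_m$ be the quadratic character of $\Q(\sqrt m)$. Let $K\subset G_n(\R)$ be the preimage of $U(n)$. The Cartan decomposition is $\k\oplus\p$, with $\p_\C=\p^+\oplus\p^-$, and the roots of $\p^+$ are the $e_i+e_j$.

A \emph{weight} is a pair $\lambda=(a,\varepsilon)$, where $a_1>\dots>a_n>0$ lie all in $\Z$ or, in the genuine case, all in $\frac12+\Z$. Let $\lambda_1>\dots>\lambda_n$ be the numbers $\varepsilon_ia_i$ in decreasing order, and let $\pi(\lambda)$ be the discrete series with this parameter. \emph{All weights are assumed to satisfy $a_i-a_{i+1}\geq C$ for $1\le i\le n$}, where $C$ is large in terms of $n$.

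Let $W_\lambda$ be the representation of $K$ with highest weight $(\lambda_j+j)_j$, and let $w_\lambda$ be a highest weight vector. Let $\xi_\lambda\in\wedge^q\p^-$ be the product of the root vectors $X_{-\beta}$, over the roots $\beta$ of $\p^+$ with $\<\lambda,\beta\><0$. This defines $q=q(\lambda)$. The minimal $K$-type $\tau_\lambda$ of $\pi(\lambda)$ is the submodule of $\wedge^q\p^-\otimes W_\lambda$ generated by $\xi_\lambda\otimes w_\lambda$.

We attach to $\lambda$ two \emph{adjacent} weights, the second only when $\varepsilon_1=+$:
$$\lambda^+=(a_i+\tfrac{\varepsilon_i}2,\varepsilon_i)_{1\le i\le n},\qquad \lambda^-=(a_i+\tfrac{\varepsilon_i}2,\varepsilon_i)_{2\le i\le n}.$$
They are weights for $G_n$ and $G_{n-1}$ respectively, and are genuine exactly when $\lambda$ is not.

\subsection{Global parameters}\label{param}
Let $\pi$ be cuspidal of weight $\lambda$, that is, $\pi_\infty\cong\pi(\lambda)$. Then $\bar\pi$ has weight $(a,-\varepsilon)$. We use the classifications of Arthur \cite{Art} and Gan--Ichino \cite{GI}. The parameter of $\pi$ is compatible with its infinitesimal character; in the genuine case this is seen on the theta lift by which the parameter is defined. Regularity thus forces the parameter to be generic.

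Consequently $\pi$ has multiplicity one, and its parameter is an isobaric sum $\Pi$ of distinct self-dual cuspidal representations. Writing $D_b$ for the discrete series of $\GL_2(\R)$ of weight $2b+1$, we have
$$\Pi_\infty=D_{a_1}\boxplus\dots\boxplus D_{a_n}\boxplus{\rm sgn}^n\qquad\text{or}\qquad \Pi_\infty=D_{a_1}\boxplus\dots\boxplus D_{a_n},$$
the second in the genuine case. Each constituent of $\Pi$ is a twist of a regular algebraic representation, and is tempered at all places \cite{Car}.

A genuine parameter depends on an additive character, and replacing $\psi(x)$ by $\psi(mx)$ twists it by $\chi_m$. Of $\psi$ and $\bar\psi$, we use the one for which $\Pi$ is the parameter appearing in the period formula when $\pi$ is integrated against a theta series for $\psi$. Integration against the conjugate theta series then brings in $\Pi\otimes\chi_{-1}$.

\subsection{Relations of rationality}
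For quantities depending on automorphic representations, $x\approx y$ means that $x\in\kappa\,\Qbar^\times y$, where $\kappa\in\C^\times$ depends only on the archimedean components. Note that $x^2\approx1$ implies $x\approx1$. All $L$-functions are unitarily normalized and have their archimedean factors removed. At the points we consider, the remaining Euler factors are non-zero algebraic numbers, so finitely many of them may be dropped.

\section{Siegel modular varieties, coherent cohomology and $Q$-periods}

\subsection{Rational structures}
For a small congruence subgroup $\Gamma$, let $X_{n}$ be a smooth projective toroidal compactification over $\Qbar$ of the Siegel variety of level $\Gamma$. The representation $W_\lambda$ defines an automorphic vector bundle over $\Qbar$, with canonical and subcanonical extensions.

For genuine weights we use the square root of the Hodge line bundle given by the factor of automorphy of $\theta(Z)=\sum_{x\in\Z^n} e^{2\pi i\,{}^txZx}$, with $\theta$ declared rational. If $\Phi\in\cS(\A_f^n)$ has algebraic values, the theta series $\theta_\Phi$ with Gaussian archimedean component is then rational, because $\theta\theta_\Phi$ has algebraic Fourier coefficients.

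Let $H(\lambda)$ be the limit over $\Gamma$ of the cohomology in degree $q(\lambda)$ of the canonical extension. Let $H_!(\lambda)\subset H(\lambda)$ be the image of the cohomology of the subcanonical extension. Both are admissible $G_n(\A_f)$-modules defined over $\Qbar$. We use the following results of \cite[\S\S2--5]{H90}.
\begin{itemize}
\item The two cohomologies are computed by slowly increasing and rapidly decreasing Dolbeault forms, and Serre duality is given by integration.
\item Harmonic cusp forms inject into $H_!(\lambda)$.
\item Every class in $H_!(\lambda)$ has a square-integrable harmonic automorphic representative.
\end{itemize}
Their proofs rest on the logarithmic growth of the metrics at the boundary. They are unchanged by a twist by the square root of the Hodge line bundle.

\begin{lem}\label{interior}
We have $H_!(\lambda)=\bigoplus\pi_f$, the sum running over the cuspidal $\pi$ of weight $\lambda$. Each summand is defined over $\Qbar$.
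\end{lem}

\begin{proof}
A unitary representation with infinitesimal character $\lambda$ is in the discrete series. Otherwise the continuous part of its Langlands parameter would be so large that its coefficients were unbounded. The only discrete series with Dolbeault cohomology for $W_\lambda$ is $\pi(\lambda)$, and the harmonic cocycle is the projection onto $\tau_\lambda$. Square-integrable forms with this archimedean component are cuspidal \cite{Wal}. Finally, by multiplicity one each $\pi_f$ is an isotypic component.
\end{proof}

\subsection{Automorphic $Q$-periods}
Let $Q(\pi)=\<\varphi,\varphi\>$ for a non-zero rational $\varphi\in\pi_f$, viewed as a harmonic form. The invariant hermitian form on $\pi_f$ is unique up to a scalar. Hence all inner products of rational vectors lie in $\Qbar\, Q(\pi)$. Serre duality pairs the rational classes of $\pi$ and $\bar\pi$, so
\begin{equation}\label{serre}
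Q(\pi)Q(\bar\pi)\approx1.
\end{equation}

For $m\in\Q_{>0}$, the map $Z\mapsto Z/m$ is an automorphism over $\Qbar$ of the tower of Siegel varieties. It carries $\pi$ to a cuspidal representation $\pi^m$ of the same weight, with $Q(\pi^m)\approx Q(\pi)$. The parameter of $\pi^m$ is $\Pi$, or $\Pi\otimes\chi_m$ in the genuine case.

\section{Fourier--Jacobi periods and the refined Gan--Gross--Prasad conjecture}

\subsection{Positivity and restriction}
Let $P$ be the projection of $\pi(\lambda)$ onto $\tau_\lambda$, and put $\Psi_\lambda(g)=P\pi(\lambda)(g)P$. The next lemma is an operator form of Flensted-Jensen's integral formula \cite{FJ}. The use of that formula in restriction problems is due to Li \cite{Li} and Harris--Li \cite{HL}.

\begin{lem}\label{positive}
The function $\Psi_\lambda$ is integrable, and $\Psi_\lambda(e^X)$ is positive definite for all $X\in\p$.
\end{lem}

\begin{proof}
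Order the roots of the compact torus $T$ so that $\lambda$ is dominant, and write $\nu=\lambda+\rho=\sum\nu_i\varpi_i$ in terms of fundamental weights. The highest weight of $\tau_\lambda$ is $\nu-2\rho_c$. Let $v_i$ be a unit highest weight vector in the $i$-th fundamental representation, for an inner product invariant under the compact form. The function
$$F(g)=\prod_i\<gv_i,v_i\>^{-\nu_i}$$
is positive on $\exp\p$ and holomorphic near it. Let $\tau=\tau_\lambda^\vee$, let $E$ be the projection onto its lowest weight line, and for $g$ near $\exp \p$ put
$$\Psi(g)=\int_KF(k^{-1}gk)\,\tau(k)E\tau(k)^{-1}dk .$$
This is positive definite on $\exp\p$.

Let $B^\pm$ be the two opposite Borel subgroups of $K_\C$. The expression $F(k_1^{-1}gk_2)\tau(k_1)E\tau(k_2)^{-1}$ transforms under $B^-\times B^+$ by the character $(2\rho_c,-2\rho_c)$. So it is a holomorphic form of top degree on $K_\C/B^-\times K_\C/B^+$, defined near the diagonal $K/T$. Its integral over this cycle is a constant multiple of $\Psi(g)$. Moving the cycle by $(k,1)$ shows that $\Psi(kg)=\tau(k)\Psi(g)$ for $k$ near $1$. Thus $ke^X\mapsto\tau(k)\Psi(e^X)$ is a $\tau$-spherical function that agrees with $\Psi$ near $\exp\p$. Like $F$, it has Casimir eigenvalue $\|\lambda\|^2-\|\rho\|^2$.

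The Cartan involution is conjugation by a central element of $K$, which acts on $v=kv_i$ by a scalar. Hence
$$\<e^Xv,v\>=\<\cosh(X)v,v\>\geq\cosh\|Xv\|.$$
No non-zero $X\in\p$ kills all the $kv_i$. By compactness, $\|\Psi(e^X)\|\ll e^{-c\|X\|\min\nu_i}$ with $c>0$ depending only on $n$. So our spherical function is integrable and square-integrable. It therefore comes from discrete series that contain $\tau$ and give equality in the Dirac inequality. The only one is $\pi(\lambda)^\vee$ \cite{AS}, and the lemma follows by duality.
\end{proof}

The matrix coefficient of the Gaussian in the Weil representation is also positive on $\exp\p$. We consider two situations:
\begin{enumerate}
\item[(i)] $G=G_n\times G_n$, the subgroup $H$ is the diagonal, and $V$ is the tensor product of $\pi$ with the space of theta series;
\item[(ii)] $G=G_n$, $H=G_1\times G_{n-1}$ and $V=\pi$.
\end{enumerate}

\begin{lem}\label{BS}
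Let $\rho$ be a sufficiently regular discrete series of $H(\R)$ whose minimal $K$-type $\mu$ occurs in the minimal $K$-type of $V_\infty$. Then the restriction to $[H]$ of some form in $\mu\otimes V_f$ is not orthogonal to the $\rho$-isotypic part of $L^2([H])$.
\end{lem}

\begin{proof}
Put $f(h)=\tr\,\Psi_\rho(h^{-1})$, and let $R(f)$ be convolution by $f$ over $H(\R)$. By Schur orthogonality, $\tr(P_\mu R(f)P_\mu)$ is a positive multiple of
$$\int_{\exp\p_H}\tr\big(P_\mu\Psi_V(x)P_\mu\,\Psi_\rho(x^{-1})\big)\,dx .$$
This is positive by Lemma \ref{positive}. So $R(f)\varphi\neq0$ for some $\varphi\in\mu\otimes V_f$. The function $R(f)\varphi$ is continuous, and $G(\A_f)$ has dense image in $[G]$. After translating $\varphi$ we may assume that $R(f)\varphi(1)\neq0$. Then $R(f)$ does not kill the rapidly decreasing function $\varphi|_{[H]}$. On $L^2([H])$, the operator $R(f)$ is a multiple of the projection onto the vectors of type $\mu$ in the $\rho$-isotypic part.
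\end{proof}

\subsection{Multiplication by theta series}
We have $W_{\lambda^+}=W_\lambda\otimes\det^{1/2}$ and $\xi_{\lambda^+}=\xi_\lambda$. Multiplication by $\theta_\Phi$ therefore maps $H_!(\lambda)$ to $H_!(\lambda^+)$.

\begin{prop}\label{mult}
The resulting map $H_!(\lambda)\to\Hom(\cS(\A_f^n),H_!(\lambda^+))$ is injective and defined over $\Qbar$.
\end{prop}

\begin{proof}
It is given by cup products with rational sections. Its kernel is a subrepresentation, hence a sum of some of the $\pi_f$. Lemma \ref{BS} in situation (i), with $\rho=\pi(\lambda^+)$, shows that for each $\pi$ some $\theta_\Phi\varphi$ pairs non-trivially with a harmonic cusp form. So the kernel is zero.
\end{proof}

\subsection{Fourier--Jacobi coefficients}
Assume that $n\ge1$ and $\varepsilon_1=+$. Let $U$ be the Heisenberg radical of the stabilizer of an isotropic line, and let $U_0$ be its centre. Theta series of genus $n-1$ extend to the Jacobi group $J=G_{n-1}\ltimes U$. Put
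$${\rm FJ}(\varphi,\Phi)(g)=\int_{[U]}\varphi(ug)\overline{\theta_\Phi(ug)}\,du,\qquad \Phi\in\cS(\A^{n-1}).$$
For cuspidal $\sigma$ of weight $\lambda^+$ or $\lambda^-$ respectively, and $s\in\sigma$, the Fourier--Jacobi period is
$$\cP(\varphi,\Phi,s)=\<\theta_\Phi\varphi,s\>\qquad\text{or}\qquad \cP(\varphi,\Phi,s)=\<{\rm FJ}(\varphi,\Phi),s\>.$$
We regard $\cP$ as a linear form on the tensor product of the three spaces, conjugated where necessary.

\begin{prop}\label{FJ}
There is a sesquilinear map $\beta:\pi_f\times\cS(\A_f^{n-1})\to H_!(\lambda^-)$ with the following properties.
\begin{enumerate}
\item For $s\in\sigma_f\subset H_!(\lambda^-)$ we have $\<\beta(\varphi,\Phi),s\>=\cP(\Xi\otimes\varphi\otimes\bar\Phi\otimes\bar s)$, where $\Xi$ is a finite sum of archimedean tensors depending only on $\lambda$.
\item A multiple of $\beta$, by a non-zero constant depending only on $\lambda$, is defined over $\Qbar$.
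\item After replacing $\pi$ by a suitable $\pi^m$, the map $\beta$ is not zero.
\end{enumerate}
\end{prop}

\begin{proof}
Primes refer to $G_{n-1}$. Put $k=a_1+1$, and let $W'\subset W_\lambda$ be the subspace on which the first factor of $U(1)\times U(n-1)$ acts with weight $k$. It is generated by $w_\lambda$ under $K'$, and $W'=W_{\lambda'}$ for $\lambda'=(\lambda^-)^+$.

Let $\fu^-\subset{\rm Lie}(U)_\C$ be the annihilator of the Gaussian $\Phi_0$. It has a basis of the form $Y_j=X_{e_1-e_j}+X_{-e_1-e_j}$, $2\le j\le n$. Thus the abelian Lie algebra $\p'^-\oplus\fu^-$ lies in $\k_\C\oplus\p^-$ and kills $W'$. Restrict the harmonic cocycle of $\varphi$ to this subalgebra and to $W'$, and take its $\psi$-Fourier coefficient along $U_0$.

Functions on $[J]$ with central character $\psi$ have a theta decomposition, with coefficients given by ${\rm FJ}$ \cite{Ike}. If $\cA$ denotes the space of functions on $[G_{n-1}]$ that decrease rapidly with all derivatives, we obtain a cocycle
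$$\gamma\in\Hom_{K'}\big(\wedge^q(\p'^-\oplus\fu^-)\otimes W',\ \cA\,\widehat\otimes\,\cS(\R^{n-1})\big)\otimes\cS(\A_f^{n-1}).$$
On $\cS(\R^{n-1})$, the algebra $\p'^-$ acts by the operators $Y_jY_l$. With dual exterior variables $x_{jl}=x_{lj}$ and $y_j$, the differential is
$$d=d_\cA+\sum x_{jl}Y_jY_l+d_Y,\qquad d_Y=\sum y_jY_j .$$
Let $\iota_j$ be the contraction dual to $y_j$. The operator $N=\sum x_{jl}Y_l\,\iota_j$ is nilpotent and satisfies $d=e^N(d_\cA+d_Y)e^{-N}$. The Koszul differential $d_Y$ has cohomology $\C\Phi_0$, in degree zero. The Hermite expansion gives a continuous $K'$-equivariant contraction onto this line.

Choose an orthonormal basis $(\Phi_i)$ of $\cS(\A_f^{n-1})$ with algebraic values. Let $\beta(\varphi,\Phi_i)$ be the coefficient of $\Phi_0\otimes\Phi_i$ in the part of $e^{-N}\gamma$ free of the $y_j$. It is a rapidly decreasing $\bar\partial$-closed form with values in $W'\otimes\det^{-1/2}=W_{\lambda^-}$, and
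$$\gamma=\sum_i\beta(\varphi,\Phi_i)\otimes\Phi_0\otimes\Phi_i+d\gamma',$$
the sum being finite. Only finitely many Hermite coefficients of $\gamma$ enter into $\beta$, by a rule that depends only on $\lambda$. This proves (1).

Let $\alpha(\varphi)$ be the restriction of $\gamma$ to $G_{n-1}$. The last formula gives
\begin{equation}\label{alpha}
[\alpha(\varphi)]=\sum_i\theta_{\Phi_i}[\beta(\varphi,\Phi_i)]\quad\text{in }H(\lambda').
\end{equation}
This class has an algebraic description. Restrict $[\varphi]$ to $X_1\times X_{n-1}$ and project to the summand $W'$. This operation is rational \cite{H89}. The K\"unneth component of degree zero on $X_1$ is a holomorphic modular form $r(\varphi)$ of weight $k$ with values in $H(\lambda')$. Its first Fourier coefficient is $e^{2\pi}[\alpha(\varphi)]$. By the $q$-expansion principle, a fixed multiple $c\,\alpha$ of $\alpha$ is rational.

Let $\Phi,\Phi'$ have algebraic values. The rank one operator $\<\,\cdot\,,\Phi'\>\Phi$ on $\cS(\A_f^{n-1})$ is induced by an element of the Hecke algebra of $U(\A_f)$ with algebraic values. Apply this element to a rational $\varphi$. By \eqref{alpha}, the class $c\,\theta_\Phi[\beta(\varphi,\Phi')]$ is rational for every $\Phi$. Proposition \ref{mult} now gives (2).

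Since $\lambda_1=a_1$, no root occurring in $\xi_\lambda$ involves $e_1$, and $\xi_\lambda=\xi_{\lambda'}$. Let $\rho$ be the tensor product of the holomorphic discrete series of weight $k$ with $\pi(\lambda')$. Its minimal $K$-type is generated by $\xi_\lambda\otimes w_\lambda$. By Lemma \ref{BS} in situation (ii), some $r(\varphi)$ pairs non-trivially with a cusp form. As $k>0$, it has a non-zero Fourier coefficient of some index $m>0$. For $\pi^m$ this index becomes $1$, and (3) follows from \eqref{alpha}.
\end{proof}

We say that a cuspidal $\sigma$ of weight $\lambda^+$ or $\lambda^-$ is \emph{linked} to $\pi$ if some $\theta_\Phi\varphi$, or some $\beta(\varphi,\Phi)$, has a non-zero component in $\sigma_f$.

\subsection{The refined conjecture}
Let $\sigma$ have weight $\lambda^\pm$ and parameter $\Sigma$. With the convention of \S\ref{param}, the relevant central value is
$$L(\pi,\sigma)=L(\tfrac12,\Pi\times\bar\Sigma)\ \text{ for }\lambda^+,\qquad L(\pi,\sigma)=L(\tfrac12,\Pi\times\bar\Sigma\otimes\chi_{-1})\ \text{ for }\lambda^-,$$
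where $\bar\Sigma$ denotes the parameter of $\bar\sigma$.

Factor the inner products of the three representations into local ones. Let $I_v$ be the hermitian form obtained by integrating the product of the three local matrix coefficients over $\Sp_{2n}(\Q_v)$, or over the Jacobi group. These integrals converge absolutely \cite{Xue}. The following is Xue's refinement \cite{Xue} of the conjecture of \cite{GGP}, modelled on that of Ichino--Ikeda \cite{II}, in the cases we need.

\begin{hyp}\label{xue}
For a factorizable vector $v=\otimes v_w$ of the triple tensor product and a sufficiently large finite set $S$ of places,
$$|\cP(v)|^2=\Delta^S\,\frac{L^S(\pi,\sigma)}{L^S(1,\pi,\Ad)L^S(1,\sigma,\Ad)}\prod_{w\in S}I_w(v_w,v_w),$$
where $\Delta^S$ is a power of $2$ times a product of values $\zeta^S(2i)$ determined by the ranks.
\end{hyp}

By polarization, $v_\infty$ may be any finite sum of pure tensors. At finite places we use measures that give rational volume to compact open subgroups.

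\begin{lem}\label{local}
At a prime $p$, normalize the local inner products to be algebraic on $\Qbar$-rational vectors. Then $I_p$ is algebraic on such vectors.
\end{lem}

\begin{proof}
By Casselman's asymptotic formula, a coefficient of an admissible representation over $\Qbar$ is an exponential polynomial in the Cartan projection on each piece of a finite semialgebraic partition of the group. Its coefficients and exponents are algebraic. The coefficients of the Weil representation and the metaplectic cocycle are constructible exponential functions, a class that is stable under integration \cite{CH}.

Integrate first over the set on which the Cartan projections in both groups are fixed. The result is a function of finitely many integer variables. On each piece of a finite Presburger partition it is an exponential polynomial with algebraic coefficients and exponents. An absolutely convergent sum of such a function is algebraic.
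\end{proof}

\begin{prop}\label{step}
Assume Hypothesis \ref{xue}. If $\sigma$ is linked to $\pi$, then $L(\pi,\sigma)\neq0$ and
\begin{equation}\label{ratio}
\frac{Q(\sigma)}{Q(\pi)}\approx\frac{L(\pi,\sigma)}{L(1,\pi,\Ad)L(1,\sigma,\Ad)}.
\end{equation}
\end{prop}

\begin{proof}
Choose rational factorizable $\varphi,\Phi,s$ such that $\<\theta_\Phi\varphi,s\>$, or $\<\beta(\varphi,\Phi),s\>$, is not zero. By Propositions \ref{mult} and \ref{FJ}, this number is $\approx Q(\sigma)$. It equals $\cP(v)$ for a vector $v$ whose archimedean component depends only on $\lambda$. So every factor on the right of Hypothesis \ref{xue} is non-zero. By Lemma \ref{local}, the product of the local integrals is $\approx Q(\pi)Q(\sigma)$. Since $\Delta^S\approx1$, we obtain \eqref{ratio}.
\end{proof}

\section{Central values of Rankin--Selberg $L$-functions}

\subsection{Pairing two Eisenstein classes}
Call an isobaric sum $X=\boxplus_i X_i|\cdot|^{t_i}$ on $\GL_R(\A)$ \emph{admissible} if:
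\begin{itemize}
\item the $X_i$ are distinct, cuspidal and everywhere tempered, with central characters of finite order;
\item each $t_i$ is $0$ or $2$;
\item the induced representation $X_\infty$ is irreducible, generic and cohomological.
\end{itemize}
The \emph{exponents} of $D_b|\cdot|^t$ are $t\pm b$, and the exponent of ${\rm sgn}^e|\cdot|^t$ is $t$. The third condition holds if the exponents lie in $\frac{R-1}2+\Z$ and the intervals they span are strictly nested. If $R$ is odd, exactly one character ${\rm sgn}^e|\cdot|^t$ occurs, and we call $e$ the \emph{parity} of $X$.

Two admissible sums whose ranks differ by one \emph{interlace} if the exponents of the first alternate with the negatives of the exponents of the second. When the sum of larger rank is cuspidal, results like the following are due to Mahnkopf \cite{Mah}, Raghuram \cite{Rag} and Chen \cite{Chen}.

\begin{prop}\label{eis}
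There are non-zero numbers $p(X)$ for admissible $X$ of odd rank, and $p^\pm(Y)$ for admissible $Y$ of even rank, such that for every interlacing pair
$$L(\tfrac12,X\times Y)\in\kappa(X_\infty,Y_\infty)\,p(X)\,p^{s}(Y)\,\Qbar .$$
The sign $s$ depends only on the two ranks and the parity of $X$, and it changes with the parity.
\end{prop}

\begin{proof}
Rename the two sums so that $X$ lives on $G=\GL_R$ and $Y$ on $H=\GL_{R-1}$. Let $S$ and $S_H$ be the towers of locally symmetric spaces formed with $\R_{>0}{\rm SO}(R)$ and ${\rm SO}(R-1)$. We omit the coefficient systems. Put $b=\lfloor R^2/4\rfloor$ and $b'=\lfloor (R-1)^2/4\rfloor$, so that $b+b'=\dim S_H$.

\smallskip\noindent\emph{The periods.}
Let $I(X)$ be the induced representation, with the $t_i$ in decreasing order. The $L$-functions of $X_i\times X_j^\vee$ for $i\ne j$ are entire and do not vanish for ${\rm Re}(s)\geq1$. So the Eisenstein series are holomorphic on $I(X)$ and have a non-zero Whittaker coefficient.

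Let $\m$ be the system of Hecke eigenvalues of $X$ outside a large finite set. It determines the cuspidal support \cite{JS}, and no Levi subgroup has residual spectrum with this support. By \cite[Theorems 14 and 18]{Fra}, $H^*(S)_\m$ is therefore the relative Lie algebra cohomology of the space of derivatives of our Eisenstein series. By \cite[III.3.3]{BW}, this agrees in its lowest degree $b$ with the cohomology of $I(X)$.

Thus each non-zero eigenspace of $\pi_0(G(\R))$ in $H^b(S)_\m$ is one copy of $I(X)_f$. There is one such eigenspace if $R$ is odd, and there are two if $R$ is even. They are defined over $\Qbar$. By uniqueness of the Whittaker functional, the classes with algebraic finite Whittaker function are the multiples of the rational classes by one number. This is the period.

\smallskip\noindent\emph{The relevant part of the boundary.}
Fix a prime $\ell$ at which $X$ and $Y$ are unramified, and leave it out of $\m$. Call a proper non-zero subspace of $\Q_\ell^R$ \emph{special} if it contains the last basis vector or lies in $\Q_\ell^{R-1}$. For a standard maximal parabolic $P$, stabilizing a subspace $V_P$, let $Z_P$ be the set of $g\in G(\Q_\ell)$ with $g^{-1}V_P$ special.

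At level $K$, let $\cZ$ be the union of the closed Borel--Serre faces of type $P$ lying over $Z_PK_\ell$, for all such $P$. The limits over $K$ of $H^*(\bar S,\cZ)$ and $H^*(\cZ)$ carry actions of $H(\Q_\ell)$ and of $G(\A_f^\ell)$.

If $h$ lies in a Siegel set of $H$, then $wh$ lies in a Siegel set of $G$, where the permutation $w$ moves the last coordinate to its proper place. Its $\ell$-component belongs to every $Z_P$. Hence $S_H$ approaches the boundary only along $\cZ$, and restriction maps $H^b(\bar S,\cZ)$ to $H^b_c(S_H)$.

Let $y\in H^{b'}(S_H)$ be a rational class of $Y$, spherical at $\ell$. Interlacing gives a rational pairing of the coefficient systems. We obtain a rational linear form
$$T(c)=\int_{S_H}c\cup y\qquad\text{on }H^b(\bar S,\cZ)_\m^{H(\Z_\ell)}.$$

\smallskip\noindent\emph{A Hecke operator.}
We argue as in the Manin--Drinfeld principle. Let $\alpha_i$ be the Satake parameters of $X_\ell$. Let $z$ be the spherical Hecke operator of $H(\Q_\ell)$ with Satake transform
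$$\prod_{i,j}(x_j-\ell^{1/2}\alpha_i)(x_j-\ell^{-1/2}\alpha_i).$$
The parameters of $X_\ell$ and $Y_\ell$ have absolute values in $\ell^{\Z}$. So $z$ acts on $Y_\ell^\vee$ by a non-zero algebraic number $z_0$, and $T(zc)=z_0T(c)$.

We claim that $z$ is locally nilpotent on $H^*(\cZ)_\m^{H(\Z_\ell)}$. The flags of special subspaces form finitely many closed $H(\Q_\ell)$-orbits. By Mayer--Vietoris, $H^*(\cZ)_\m$ has a finite filtration by subquotients of restrictions to these orbits of modules induced from proper parabolic subgroups. By \cite{Fra,JS}, the inducing modules have the same cuspidal support at $\ell$ as $X_\ell$.

The restriction to an orbit is induced from a parabolic subgroup of $H$. Every Levi block that does not contain the last coordinate is kept intact, and the change of modulus twists it by $|\det|^{\pm1/2}$. There is at least one such block. Its Satake parameters are among the $\ell^{\pm1/2}\alpha_i$, which proves the claim.

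It follows that $T$ kills the image of $H^{b-1}(\cZ)_\m^{H(\Z_\ell)}$. So $T$ descends to a rational linear form on the image of its domain in $H^b(S)_\m$.

\smallskip\noindent\emph{The integral.}
Let $\phi$ be an Eisenstein series of $X$, spherical at $\ell$. The same computation applies to its constant terms. For $N$ large, $\phi'=z^N\phi$ therefore satisfies $\phi'_P(g)=0$ whenever $g_\ell\in Z_P$. By \cite[I.2.10]{MW}, $\phi'$ and its derivatives decrease rapidly towards every face in $\cZ$, and $\phi'|_{[H]}$ is rapidly decreasing.

Forms of moderate growth with this decay compute $H^*(\bar S,\cZ)$. Indeed, near a point of $\cZ$ their complex is contracted by integrating from a face in $\cZ$, and elsewhere the usual Poincar\'e lemma applies. So the differential form attached to $\phi'$ defines a class in the domain of $T$, on which $T$ is given by integration over $[H]$.

The mirabolic subgroup of $G(\Q_\ell)$ lies in every $Z_P$. Hence $\phi'$ is cuspidal on the mirabolic subgroup, and it has there the Whittaker expansion of a cusp form. For an Eisenstein series $\phi_Y$ of $Y$, the entire function
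$$\int_{[H]}\phi'(h)\phi_Y(h)|\det h|^sdh$$
thus unfolds for ${\rm Re}(s)\gg0$ into the local Rankin--Selberg integrals of \cite{JPSS}.

Put $s=0$. The operator $z^N$ contributes $z_0^N$. At the ramified primes we choose algebraic Whittaker functions with local integral $1$. At infinity we get the archimedean modular symbol. Jin, Liu and Sun \cite{JLS} prove that it is non-zero for every interlacing pair of generic cohomological representations. It is equivariant for $\pi_0(H(\R))$, which determines the sign $s$ as stated. The rationality of $T$ now gives the proposition.
\end{proof}

\subsection{The invariants $u_i$}
For each positive $b\in\frac12\Z$, fix a newform $f_b$ of weight $2b+1$, viewed as a unitary representation. An \emph{auxiliary sum} is an admissible sum of representations $f_b|\cdot|^2$ and at most one character $\chi_{-1}^e|\cdot|^2$. We allow the empty sum.

Let $\Pi$ be a parameter as in \S\ref{param}. Suppose that $Z=\Pi\boxplus\rho$ is admissible and interlaces $Z'$, where $\rho$ and $Z'$ are made of auxiliary summands determined by $\Pi_\infty$. The Euler product $L(\frac12,Z\times Z')$ converges absolutely, so it is not zero. Proposition \ref{eis} gives
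\begin{equation}\label{evaluate}
L(\tfrac12,\Pi\times Z')\approx p(Z),
\end{equation}
with the appropriate sign on $p(Z)$ if $Z$ has even rank.

The \emph{$i$-th gap} of $\Pi$ is the interval $(a_{i+1},a_i)$, for $0\le i\le n$. A point is \emph{well inside} a gap if it is at distance at least $20$ from its ends. Take $b$ well inside the $i$-th gap, with $b\in\Z$ if $\Pi$ has even rank and $b\in\frac12+\Z$ otherwise. Put
$$u_i(\Pi)=L(\tfrac52,\Pi\times f_b).$$
If $\Pi$ has even rank, put also $v_e(\Pi)=L(\frac52,\Pi\otimes\chi_{-1}^e)$.

\begin{lem}\label{u}
Up to $\approx$, the number $u_i(\Pi)$ is independent of $b$, and $u_0(\Pi)\approx1$. If $\Pi$ has even rank, then $u_i(\Pi\otimes\chi_m)\approx u_i(\Pi)$ for all $m\in\Q^\times$, and $v_e(\Pi\otimes\chi_m)\approx v_e(\Pi)$ for $m>0$.
\end{lem}

\begin{proof}
Let $b,b'$ lie well inside the same gap. Complete $f_b|\cdot|^2$ to an auxiliary sum $Z'$ that interlaces $Z=\Pi$. The only case where this is impossible is that of even rank and $i=n$; there we take $Z=\Pi\boxplus f_{21/2}|\cdot|^2$. Replacing $b$ by $b'$ changes neither the interlacing nor the sign. The first assertion follows from \eqref{evaluate}.

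For the second, we may assume $n\geq1$. Take $Z=\Pi$, and let $Z'$ have rank one less than $\Pi$. Adding a summand in the gap numbered $0$ gives an interlacing sum of rank one more than $\Pi$. If $\Pi$ has odd rank, \eqref{evaluate} yields $u_0\,p(\Pi)\approx p(\Pi)$. If it has even rank, multiply the relations for the two parities of $Z'$. This yields $u_0^2\,p^+(\Pi)p^-(\Pi)\approx p^+(\Pi)p^-(\Pi)$.

Finally, twist one summand of $Z'$ by $\chi_m$, with $m>0$ if that summand is the character. This does not change $Z'_\infty$. By Proposition \ref{eis}, the ratios $u_i(\Pi\otimes\chi_m)/u_i(\Pi)$ and $v_e(\Pi\otimes\chi_m)/v_e(\Pi)$ are the same modulo $\Qbar^\times$ for all admissible $\Pi$ with a given archimedean component. For $\Pi=\boxplus_if_{a_i}$ they are algebraic, by Shimura's theorems on critical values of one and of two modular forms \cite{Sh76,Sh77}.
\end{proof}

\subsection{Adjacent weights}
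For cuspidal $\pi$ of weight $(a,\varepsilon)$ on $G_n$, define
$$A(\pi)=w(\pi)\prod_{\varepsilon_j=+}u_{j-1}(\Pi)\prod_{\varepsilon_j=-}u_j(\Pi),$$
where $w(\pi)=v_n(\Pi)$ if $\pi$ is genuine and $w(\pi)=1$ otherwise.

\begin{prop}\label{central}
Let $\pi$ have weight $\lambda$ and let $\sigma$ have weight $\lambda^\pm$. If $L(\pi,\sigma)\ne0$, then $L(\pi,\sigma)\approx A(\pi)A(\bar\sigma)$.
\end{prop}

\begin{proof}
Write $L(\pi,\sigma)=L(\frac12,O\times S)$, where $O$ is the parameter of odd rank $2r+1$. The parameter $S$ of even rank absorbs the twist by $\chi_{-1}$, if there is one.

List the non-negative exponents of $O$ and $S$ in order. Two consecutive ones that belong to the same parameter are far apart. Near their midpoint, give the other parameter a new summand $f_c|\cdot|^2$. We obtain interlacing admissible sums $X=O\boxplus\rho$ and $Y=S\boxplus\tau$. By Proposition \ref{eis},
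$$L(\tfrac12,O\times S)\,L(\tfrac12,O\times\tau)\,L(\tfrac12,\rho\times S)\approx p(X)p^s(Y).$$

Move each positive exponent $b$ of $S$, by an integer, to a point $b^*$ that lies between the same two exponents of $X$ and is far from both. Move each positive exponent $a$ of $O$ to a point $a^*$ in the same way with respect to $Y$. Then
$$Y'=\tau\boxplus\big(\boxplus_bf_{b^*}|\cdot|^2\big),\qquad X'=\rho\boxplus\chi_{-1}^r|\cdot|^2\boxplus\big(\boxplus_af_{a^*}|\cdot|^2\big)$$
interlace $X$ and $Y$ respectively. Moreover $X'$ has the same rank and parity as $X$. Evaluating $p(X)$ and $p^s(Y)$ by \eqref{evaluate} and cancelling, we find
$$L(\tfrac12,O\times S)\approx v_r(S)\prod_bL(\tfrac52,O\times f_{b^*})\prod_aL(\tfrac52,S\times f_{a^*}).$$

The exponent $a_j+\varepsilon_j/2$ of $\sigma$ lies in gap $j-1$ of $\Pi$ if $\varepsilon_j=+$, and in gap $j$ if $\varepsilon_j=-$. The exponents of $\pi$ lie in the gaps of $\bar\Sigma$ according to the same rule for the opposite signs. By Lemma \ref{u}, the two products give the factors $u_i$ of $A(\pi)A(\bar\sigma)$. For $\lambda^-$, one factor $u_0(\Pi)$ is missing and one factor $u_0(\bar\Sigma)$ is added, and both are $\approx1$.

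Let the genuine member of $\{\pi,\bar\sigma\}$ live on $G_{n'}$. For $\lambda^+$ we have $r=n'$ and no twist. For $\lambda^-$ we have $r=n'\pm1$ and a twist by $\chi_{-1}$. In both cases $v_r(S)=w(\pi)w(\bar\sigma)$.
\end{proof}

\section{Proof of the factorization}

We assume Hypothesis \ref{xue} and prove Theorem \ref{main}. For cuspidal $\pi$ on $G_n$, genuine or not, put
$$D(\pi)=\frac{Q(\pi)A(\pi)}{L(1,\pi,\Ad)} .$$
We shall show that $D(\pi)\approx1$.

\subsubsection*{Step 1}
Let $\sigma$ be linked to $\pi$. The representations $\sigma$ and $\bar\sigma$ have the same adjoint $L$-function. Propositions \ref{step} and \ref{central}, together with \eqref{serre}, give
\begin{equation}\label{DD}
D(\pi)D(\bar\sigma)\approx1 .
\end{equation}
The weight of $\sigma$ is $\lambda^+$ or $\lambda^-$. In each case the constant depends only on $\lambda$.

\subsubsection*{Step 2}
For $m>0$ we have $D(\pi^m)\approx D(\pi)$. Indeed, $Q(\pi^m)\approx Q(\pi)$, the adjoint $L$-function is unchanged by a quadratic twist, and $A(\pi^m)\approx A(\pi)$ by Lemma \ref{u}.

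\subsubsection*{Step 3}
We argue by induction on $n$. For $n=0$ there is nothing to prove.

Suppose that $\varepsilon_1=+$. By Proposition \ref{FJ} and Step 2, we may assume that some $\sigma$ of weight $\lambda^-$ is linked to $\pi$. By induction $D(\bar\sigma)\approx1$, and \eqref{DD} gives $D(\pi)\approx1$.

Suppose that $\varepsilon_1=-$. By Proposition \ref{mult}, some $\sigma$ of weight $\lambda^+$ is linked to $\pi$. The first sign of $\bar\sigma$ is $+$, so $D(\bar\sigma)\approx1$ by the case just treated. Again $D(\pi)\approx1$.

At most $2n$ links are used, and each decreases the differences $a_i-a_{i+1}$ by at most $1$. All the weights that occur are therefore sufficiently regular if $C(n)$ is large.

\subsubsection*{Step 4}
Now let $\pi$ be non-genuine, so that $\pi$ and $\bar\pi$ have the same parameter. The quotient of the relations $D(\pi)\approx1$ and $D(\bar\pi)\approx1$ gives, by \eqref{serre},
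$$Q(\pi)^2\approx\frac{A(\bar\pi)}{A(\pi)}=\prod_{i=1}^n\Big(\frac{u_i(\Pi)}{u_{i-1}(\Pi)}\Big)^{\varepsilon_i}.$$
Their product gives
$$L(1,\pi,\Ad)^2\approx A(\pi)A(\bar\pi)=\prod_{i=1}^nu_{i-1}(\Pi)u_i(\Pi).$$
With Lemma \ref{u}, this proves Theorem \ref{main}. The $u_i(\Pi)$ do not depend on $\varepsilon$, so Corollary \ref{maincor} follows. \qed

\begin{rem}
Hypothesis \ref{xue} was used only through Proposition \ref{step}. Haan \cite{Haan} proves that a non-zero Fourier--Jacobi period of tempered representations forces the central value to be non-zero. So Proposition \ref{central} applies to every linked pair without the hypothesis. Unconditionally, then, the relation $D(\pi)\approx1$ for all sufficiently regular $\pi$ is equivalent to the weak form \eqref{ratio} of Xue's formula for all sufficiently regular linked pairs.
\end{rem}

\end{document}
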